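\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\half}{\tfrac12}

\title{Recognition and Voting in $k$-Crossing Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An election is $k$-crossing if its voters can be lined up so that every pair of candidates changes order at most $k$ times. Constantinescu and Wattenhofer recognized two-crossing elections in polynomial time, conjectured that recognition is NP-complete for $k\ge4$, and left $k=3$ without a conjecture. We determine the complexity for every $k$. First, we show that three-crossing elections can be recognized in polynomial time, by combining PQ-trees with two nested dynamic programs. Next, we prove the conjecture for all $k\ge4$. Finally, we answer their two questions on winner determination: Young's rule is NP-hard under three-crossing elections, and Dodgson's rule is NP-hard under two-crossing elections. In both cases, allowing one crossing fewer is known to make the problem tractable.
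\end{abstract}

\section{Introduction}

Restricting the preferences of voters is a standard way around the hardness results of computational social choice. A classical restriction is the single-crossing domain, in which the voters can be placed on a line along which any two candidates trade places at most once. Few electorates are this orderly. It is therefore natural to allow up to $k$ such changes per pair, and to ask for which $k$ the algorithmic benefits disappear.

The first task for any domain is to recognize its members. Single-crossing elections can be recognized in polynomial time \cite{efs,bcw}. Constantinescu and Wattenhofer \cite{cw} extended this to two-crossing elections through the consecutive ones problem. They conjectured NP-completeness for $k\ge4$, reduced this conjecture to one about binary matrices, and made no prediction for $k=3$. The matrix problem is of independent interest. It asks whether a set system has an order of crossing number at most $k$, in the sense of Welzl \cite{welzl}.

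Nearby ordering problems are hard. Goldberg et al.\ \cite{ggks} proved it NP-complete to order a set so that each of some given subsets forms at most two intervals. Dam\'asdi et al.\ \cite{dkps} proved NP-completeness for orders that limit the alternations between \emph{pairs} of subsets. They also remark, without proof, that their method covers unions of several intervals on a circle, which corresponds to even $k\ge4$. To our knowledge, no previous work decides the case $k=3$.

The second task is to find the winners. Dodgson winners can be computed in polynomial time under single-crossing elections \cite{fh}. Young winners and Chamberlin--Courant committees can be computed in polynomial time under two-crossing elections \cite{cw}. The Chamberlin--Courant rule is NP-hard with three crossings \cite{msv}, while the corresponding thresholds for Young and Dodgson were left open in \cite{cw}.

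\paragraph{Our Contribution.}
Our main result is a polynomial time algorithm for recognizing three-crossing elections. We complement it with NP-completeness for every $k\ge4$, which follows from \cite{ggks} by a short reduction. We then show that winner determination is NP-hard for Young's rule with three crossings and for Dodgson's rule with two. Hence, unless $\mathrm{P}=\mathrm{NP}$, the largest tractable $k$ is $1$ for Dodgson's rule, $2$ for Young's rule and $3$ for recognition.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $[\ell:r]=\{\ell,\dots,r\}$. The bracket $[\varphi]$ equals $1$ if statement $\varphi$ holds and $0$ otherwise. An \emph{order} of a finite set $X$ is a sequence listing each element once. Intervals, prefixes and suffixes of an order are regarded as subsets of $X$ and may be empty. A \emph{run} of a set $S$ is a maximal nonempty interval contained in $S$.

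Two consecutive elements $(x,y)$ of a sequence form a \emph{rise} of $S$ if $x\notin S$ and $y\in S$, and a \emph{fall} of $S$ if $x\in S$ and $y\notin S$. Both are \emph{switches}. An order is \emph{$k$-switch} for a family $\calF$ of subsets of $X$ if every member of $\calF$ has at most $k$ switches.

\paragraph{$k$-Crossing Preferences.}
A profile $\calP=(\succ_v)_{v\in V}$ gives each voter in $V=[n]$ a linear order over the candidates $C$. It is \emph{$k$-crossing} if $V$ has a $k$-switch order for the sets $\{v: c\succ_v c'\}$, where $c\ne c'$ range over $C$.

Conversely, any family $\calF$ on $X$ can be encoded as a profile with voter set $X$ \cite[Section 3.2]{cw}. Introduce two candidates for each $S\in\calF$, let all voters rank these pairs in the same order, and let $x$ prefer the first candidate of the pair for $S$ iff $x\in S$. The profile is $k$-crossing iff $\calF$ has a $k$-switch order. We may therefore study recognition on set families.

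In our reductions it is convenient to give the voters weak orders first. A pair of candidates \emph{alternates} $t$ times if, reading voters $1,\dots,n$ and skipping those who tie the pair, the preference changes direction $t$ times.

\begin{lemma}\label{lem:ties}
If every pair alternates at most $k$ times, then the ties can be broken in polynomial time so that the profile is $k$-crossing in the order $1,\dots,n$.
\end{lemma}
\begin{proof}
Let voter $v$ compare candidates lexicographically by the weak orders of voters $v,v-1,\dots,1,v+1,\dots,n$, and finally by a fixed linear order. On any pair, $v$ then agrees with the latest voter $u\le v$ who does not tie it. If there is no such $u$, then $v$ agrees with the earliest voter who does not tie it, or with the fixed order if all do. So crossings correspond exactly to alternations.
\end{proof}

\paragraph{Young's and Dodgson's Rules.}
A candidate is a \emph{weak (strong) Condorcet winner} if at least (more than) half of the voters prefer it to each other candidate. Its \emph{Young score} is the least number of voters whose removal makes it a weak Condorcet winner. This is the traditional, weak variant of the rule, and removing all voters is allowed. Its \emph{Dodgson score} is the least number of swaps of adjacent candidates in the rankings that make it a strong Condorcet winner. Under either rule, the candidates of least score win.

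\paragraph{The Consecutive Ones Problem.}
Given a family $\calG$ on $Y$, the algorithm of Booth and Lueker \cite{bl} decides in polynomial time whether some order makes all members of $\calG$ intervals. If so, it returns a \emph{PQ-tree}, a rooted tree with leaf set $Y$. The valid orders are exactly the leaf orders obtained by permuting the children of P-nodes and reversing the children of Q-nodes. We need the following extension; a more general reordering problem is solved in \cite{klavik}.

\begin{lemma}\label{lem:pq}
Suppose that some elements of $Y$ are marked and linearly ordered. In polynomial time one can find an order of $Y$ that extends this order and makes all members of $\calG$ intervals, or report that none exists. One may also require that the earliest marked element is first, that the latest is last, and that specified pairs are adjacent.
\end{lemma}
\begin{proof}
The relative position of two leaves is decided at their lowest common ancestor, so the nodes can be treated independently. At a Q-node, try both directions. At a P-node, sort the children that have marked leaves by their earliest marked leaf. In both cases, check that marked leaves of different children come in the required order.

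To make $u$ first and $v\ne u$ last, add $Y\setminus\{u\}$ and $Y\setminus\{v\}$ to $\calG$; the case $u=v$ requires $|Y|=1$. To make $x$ and $y$ adjacent, add $\{x,y\}$.
\end{proof}

\section{Recognizing $k$-Crossing Profiles}

In this section we prove the following dichotomy. The cases $k\le2$ are known \cite{efs,bcw,cw}.

\begin{theorem}\label{thm:main}
For $k\le3$, deciding whether a profile is $k$-crossing, and finding a witnessing order if it is, can be done in polynomial time. For every fixed $k\ge4$, the problem is NP-complete.
\end{theorem}

\subsection{Polynomial Time Recognition for $k=3$}

The algorithm has two layers. The outer layer cuts the unknown order at every suffix that is a union or an intersection of at most three sets. There are only polynomially many possible cuts of this kind. Between two successive cuts the order is forced into a zigzag shape, which the inner layer reconstructs.

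We begin with a normalization in the spirit of Tucker's reduction from circular to consecutive ones \cite{tucker}. Call an order \emph{good} for a family if every member has at most one fall. Equivalently, no membership sequence contains $1010$ as a subsequence. For $s\in X$, obtain $\calF^s$ from $\calF$ by complementing the members that contain $s$.

\begin{lemma}\label{lem:good}
$\calF$ has a $3$-switch order iff some $\calF^s$ has a good order. Moving $s$ to the front of the latter gives the former.
\end{lemma}
\begin{proof}
Complementing a set preserves its switches. In an order that starts with $s$, the switches of a member of $\calF^s$ go rise, fall, rise, fall, and so on. Such an order is thus $3$-switch iff it is good for $\calF^s$. Moving $s$ to the front deletes a $0$ from each membership sequence and prepends a $0$, which cannot create a subsequence $1010$.
\end{proof}

Trying every $s$, it remains to find a good order for a given family.

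\paragraph{Cutting into Segments.}
A \emph{segment instance} $(W,a,b,\calA,\calJ)$ consists of a finite set $W$, elements $a,b\in W$, and two families on $W$, where $a\notin S$ and $b\in S$ for all $S\in\calA$. A \emph{solution} is an order of $W$ from $a$ to $b$ that is good for $\calA$ and makes every member of $\calJ$ an interval. It is \emph{prime} if no union and no intersection of one, two or three members of $\calA$ is a suffix.

\begin{proposition}\label{prop:prime}
There is a polynomial time algorithm that, given a segment instance, either returns a solution or fails. It does not fail if a prime solution exists.
\end{proposition}

We first show that this suffices.

\begin{lemma}\label{lem:outer}
Given Proposition~\ref{prop:prime}, one can find a good order for a family $\calF$ on $X$, or report that none exists, in polynomial time.
\end{lemma}
\begin{proof}
Call a rise $(x,y)$ of $S$ \emph{bad} if some element of $S$ precedes $x$ and some element outside $S$ follows $y$. An order is good iff no member of $\calF$ has a bad rise.

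Let $\calR$ consist of $\emptyset$, $X$, and all unions and intersections of one, two or three members of $\calF$. Consider a tuple $(R,R',a,b)$ with $R,R'\in\calR$, $R'\subsetneq R$ and $a,b\in W=R\setminus R'$. It describes the orders of $X$ in which $R$ and $R'$ are suffixes and $W$ is listed from $a$ to $b$. We build a segment instance whose solutions are exactly the orders of $W$ that cause no bad rise inside $W$.

Call $S\in\calF$ \emph{early} if it meets $(X\setminus R)\cup\{a\}$, and \emph{late} if it does not contain $R'\cup\{b\}$. If $S$ is early, every rise of $S$ inside $W$ is preceded by an element of $S$. If $S$ is late, every such rise is followed by an element outside $S$. The condition that $S$ has no bad rise inside $W$ therefore reads as follows.
\begin{itemize}
\item If $S$ is neither early nor late, $S\cap W$ has at most one fall in $W$. Put $S\cap W$ in $\calA$.
\item If $S$ is early but not late, $W\setminus S$ is an interval. Put it in $\calJ$.
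\item If $S$ is late but not early, $S\cap W$ is an interval. Put it in $\calJ$.
\item If $S$ is both, $S\cap W$ is a prefix of $W$. Put it in $\calJ$, and discard the tuple if $S\cap W$ is nonempty and misses $a$.
\end{itemize}

Run Proposition~\ref{prop:prime} on each of the $O(|\calR|^2|X|^2)$ remaining tuples, and keep those for which it returns a solution. Draw an arc from $(R,R',a,b)$ to $(R',R'',a',b')$ if every $S\in\calF$ with $b\notin S$ and $a'\in S$ satisfies $S\subseteq R'$ or $R'\subseteq S$. This says exactly that $(b,a')$ is not a bad rise. Search for a path from a tuple with first entry $X$ to a tuple with second entry $\emptyset$. Concatenating the solutions along such a path gives a good order.

Conversely, let $\sigma$ be a good order, and cut it at all members of $\calR$ that are suffixes of $\sigma$. Each resulting segment $W=R\setminus R'$ is a solution for its tuple. We claim that it is prime. The members of $\calA$ come from sets $S\in\calF$ with $R'\cup\{b\}\subseteq S\subseteq R\setminus\{a\}$. A union or intersection $U$ of at most three such sets lies in $\calR$ and satisfies $R'\subsetneq U\subsetneq R$. If $U\cap W$ were a suffix of the segment, then $U$ would be a further cut of $\sigma$, which is impossible. Hence all these tuples are kept. They form a path, since $\sigma$ has no bad rise.
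\end{proof}

\paragraph{The Shape of Prime Solutions.}
We turn to Proposition~\ref{prop:prime}. Discard empty members of $\calJ$. If $\calA=\emptyset$, Lemma~\ref{lem:pq} solves the instance, so assume $N=|\calA|\ge1$. For $x\in W$, put $\calA(x)=\{S\in\calA:x\in S\}$, and call $w(x)=|\calA(x)|$ the \emph{weight} of $x$. Thus $w(a)=0$ and $w(b)=N$. Elements with the same $\calA(x)$ are \emph{twins}.

\begin{lemma}\label{lem:zigzag}
In a prime solution, consecutive elements of equal weight are twins. Moreover, there are families $\emptyset=\calK_0\subsetneq\calK_1\subsetneq\dots\subsetneq\calK_r=\calA$ and elements $p_1,q_1,\dots,p_r,q_r$, occurring in this order, such that:
\begin{enumerate}
\item[(i)] $\calA(p_j)=\calK_j$ and $\calA(q_j)=\calK_{j-1}$ for all $j\in[r]$;
\item[(ii)] $w$ is non-increasing from each $p_j$ to $q_j$, and non-decreasing from $a$ to $p_1$, from each $q_j$ to $p_{j+1}$, and from $q_r$ to $b$.
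\end{enumerate}
\end{lemma}
\begin{proof}
Identify $W$ with $1,\dots,|W|$ in the order of the solution, and let \emph{gap} $g$ be the pair $(g,g+1)$. No $S\in\calA$ is a suffix, so each has exactly three switches: a rise, a fall and a rise, at gaps $\alpha_S<\beta_S<\gamma_S$. That is,
\[
S=(\alpha_S,\beta_S]\cup(\gamma_S,|W|].
\]
Call $(\beta_S,\gamma_S]$ the \emph{hole} of $S$. Reversing the order and complementing all members of $\calA$ preserves this form and preserves primality. It exchanges the two rises of each set, and it exchanges unions with intersections. We use this symmetry twice.

If $\beta_S\le\alpha_T$, then $\gamma_S<\beta_T$. Otherwise the first run of $T$ lies in the hole of $S$, while the first run of $S$ precedes all of $T$, so $S\cap T$ is a suffix. By symmetry, $\gamma_S\le\beta_T$ implies $\beta_S<\alpha_T$. The four inequalities
\[
\beta_S\le\alpha_T,\qquad \gamma_S<\beta_T,\qquad \gamma_S\le\beta_T,\qquad \beta_S<\alpha_T
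\]
are therefore equivalent. Write $S\lhd T$ when they hold. The key claim is the following.
\begin{equation}\label{eq:key}
\text{If some $U\in\calA$ rises at a gap $g$ with $\beta_S\le g\le\beta_T$, then $S\lhd T$.}
\end{equation}
By symmetry, assume $g=\alpha_U$. Then $S\lhd U$, so $\gamma_S<\beta_U$. Since $\alpha_U\le\beta_T$, we do not have $T\lhd U$, so $\beta_U<\gamma_T$. Suppose that $S\lhd T$ fails, i.e., $\beta_T<\gamma_S$. The holes of $S$ and $T$ then together cover $(\beta_S,\gamma_T]$, which contains the first run of $U$. Hence $S\cap T\cap U$ lies in the last run of $U$. Neither $S$ nor $T$ falls there, because $\beta_S\le\beta_T<\gamma_S<\beta_U$. So $S\cap T\cap U$ is a suffix, contradicting primality. This proves \eqref{eq:key}.

Since $S\lhd S$ is false, \eqref{eq:key} with $S=T$ shows that no gap is a fall of one member of $\calA$ and a rise of another. Consecutive elements thus have nested families $\calA(\cdot)$, and are twins if their weights agree.

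Group the gaps at which members of $\calA$ fall into maximal groups $D_1,\dots,D_r$, from left to right, with no rise between two gaps of the same group. Let $\calK_j$ consist of the sets that fall in $D_1\cup\dots\cup D_j$. Let $p_j$ be the left element of the first gap of $D_j$, and $q_j$ the right element of its last gap. Then (ii) holds.

For (i), let $S$ fall in $D_i$.
\begin{itemize}
\item If $i<j$, then \eqref{eq:key} gives $S\lhd T$ for every $T$ falling in $D_j$. So $\gamma_S$ precedes $D_j$, and $p_j,q_j\in S$.
\item If $i>j$, then likewise $\alpha_S$ follows $D_j$, and $p_j,q_j\notin S$.
\item If $i=j$, then $\alpha_S$ precedes $D_j$ and $\gamma_S$ follows it. So $p_j\in S$ and $q_j\notin S$. \qedhere
\end{itemize}
\end{proof}

\paragraph{Building a Solution Level by Level.}
By Lemma~\ref{lem:zigzag}, the weight crosses every threshold between $0$ and $N$ exactly three times. This suggests inserting the elements by increasing weight, at three places at a time. Let $Y_\ell=\{x\in W:w(x)=\ell\}$ be \emph{level} $\ell$. The \emph{cost} of a sequence is its total number of switches, summed over the members of $\calA$ and of $\calJ$.

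A \emph{split} of level $\ell$ is a triple $(P_1,P_2,P_3)$ of possibly empty sequences whose concatenation $P_1P_2P_3$ is a $2$-switch order of $Y_\ell$ for $\calA\cup\calJ$. Its \emph{frame} records which $P_i$ are empty, and the first and last element of each of the others. Each level has $O(|W|^6)$ possible frames.

\begin{lemma}\label{lem:frame}
In polynomial time, one can find a split with a given frame or report that none exists. All splits of a level with the same frame have the same value of $\operatorname{cost}(P_1)+\operatorname{cost}(P_2)+\operatorname{cost}(P_3)$.
\end{lemma}
\begin{proof}
Assume $Y_\ell\ne\emptyset$. The frame determines the first element $u$ and the last element $v$ of the concatenation. A set $S$ has at most two switches in it iff whichever of $Y_\ell\cap S$ and $Y_\ell\setminus S$ avoids $u$ is an interval. Apply Lemma~\ref{lem:pq} to these sets. Mark the elements of the frame in their prescribed order, and require the end of each nonempty part to be adjacent to the start of the next nonempty part.

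A set with at most two switches has exactly one if it separates $u$ from $v$. Otherwise it has none if it contains all or none of $Y_\ell$, and two if not. The cost of the concatenation therefore depends only on the frame. So does the cost of the pairs joining the parts, and we subtract the latter from the former.
\end{proof}

A \emph{plan} maintains two nonempty sequences $A$ and $Z$. For $\ell=0,\dots,N$ in turn, it chooses a split $(P_1,P_2,P_3)$ of level $\ell$ and makes one of the following moves.
\begin{description}
\item[Start] ($\ell=0$). Here $P_1$ begins with $a$, $P_2$ is nonempty and $P_3$ is empty. Set $(A,Z)=(P_1,P_2)$.
\item[Pass] ($0<\ell<N$). Replace $(A,Z)$ by $(AP_1,\;P_2ZP_3)$.
\item[Turn] ($0<\ell<N$). Here $P_1$ and $P_3$ are nonempty and their first elements are twins. Replace $(A,Z)$ by $(AP_1ZP_2,\;P_3)$.
\item[Finish] ($\ell=N$). Here $P_1$ is nonempty, $P_2$ ends with $b$ and $P_3$ is empty. Output $AP_1ZP_2$.
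\end{description}
The output is an order of $W$ from $a$ to $b$. Put
\[
\kappa=3N+\sum_{J\in\calJ}\bigl(2-[a\in J]-[b\in J]\bigr).
\]

\begin{lemma}\label{lem:sound}
The output of a plan has cost at least $\kappa$, with equality iff it is a solution.
\end{lemma}
\begin{proof}
We claim that, after each level $\ell<N$, every $S\in\calA$ containing the first element of $Z$ has a fall inside $A$ or inside $Z$. At the start this is vacuous, since that element has weight $0$. Later moves keep the old $A$ and $Z$ contiguous, so no fall is lost. It remains to consider a set $S$ that contains the new first element of $Z$ but not the old one. In a pass, $S$ has a fall in $P_2Z$. In a turn, $S$ contains the first element of $P_1$ by the twin condition, so it has a fall in $P_1Z$. This proves the claim.

At the finish, the first element of $P_1$ belongs to every $S\in\calA$. A set without a fall so far misses the first element of $Z$, and so has a fall in $P_1Z$. Every $S\in\calA$ therefore has at least three switches in the output, and exactly three iff it has at most one fall. A set $J\in\calJ$ with $\rho\ge1$ runs has $2\rho-[a\in J]-[b\in J]$ switches. Summing over all sets gives the statement.
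\end{proof}

\begin{lemma}\label{lem:complete}
Every prime solution $\tau$ is the output of a plan.
\end{lemma}
\begin{proof}
Use the notation of Lemma~\ref{lem:zigzag}, and put $N_j=|\calK_j|$. For $0\le\ell<N$, choose $j$ with $N_{j-1}\le\ell<N_j$. Let $A_\ell$ and $Z_\ell$ list the elements of weight at most $\ell$ that come before and after $p_j$, respectively.

Before $p_j$, the weight is at most $N_{j-1}$ up to $q_{j-1}$ (if $j>1$) and non-decreasing afterwards. So $A_\ell$ is a nonempty prefix of $\tau$. After $p_j$, the weight descends to $N_{j-1}$ at $q_j$ and then ascends, and from $p_{j+1}$ on (if $j<r$) it is at least $N_j$. So $Z_\ell$ is an interval of $\tau$ containing $q_j$.

We identify the moves. In each case the $P_i$ are possibly empty intervals of $\tau$ that partition $Y_\ell$ and occur in the order $P_1,P_2,P_3$.
\begin{itemize}
\item For $\ell=0$, start with $P_1=A_0$ and $P_2=Z_0$.
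\item If $N_{j-1}<\ell<N_j$, then $A_\ell=A_{\ell-1}P_1$ and $Z_\ell=P_2Z_{\ell-1}P_3$. This is a pass.
\item If $\ell=N_j$ with $1\le j<r$, then $Z_{\ell-1}$ precedes $p_{j+1}$ and so lies in $A_\ell$. Hence $A_\ell=A_{\ell-1}P_1Z_{\ell-1}P_2$ with $p_j\in P_1$, and $Z_\ell=P_3$ contains $q_{j+1}$. Consecutive elements of equal weight are twins, so all elements of $P_1$ and $P_3$ have $\calA(\cdot)=\calK_j$. This is a turn.
\item For $\ell=N$, we have $\tau=A_{N-1}P_1Z_{N-1}P_2$ with $p_r\in P_1$ and $b\in P_2$. This is a finish.
\end{itemize}
Each $P_i$ consists of twins, so members of $\calA$ have at most two switches in $P_1P_2P_3$. Members of $\calJ$ are intervals of $\tau$, and remain intervals in the subsequence $P_1P_2P_3$. All these triples are therefore splits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prime}]
For every level and every frame, compute one split by Lemma~\ref{lem:frame}, if there is one. Whether a move is allowed depends only on the frame, and so do the pairs at which the parts are joined. By Lemma~\ref{lem:frame}, replacing the splits of a plan by the computed ones thus gives a plan whose output has the same cost.

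After level $\ell<N$, let the \emph{state} consist of $\ell$, the last element of $A$, and the first and last elements of $Z$. The state, the move and the frame determine both the next state and the cost added by the move. A plan of least cost is therefore a shortest path in a layered graph with $O(N|W|^3)$ nodes and $O(|W|^6)$ arcs leaving each node. Return its output if the cost is $\kappa$, and fail otherwise or if there is no plan. By Lemma~\ref{lem:sound}, any returned order is a solution. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the least cost is $\kappa$ whenever a prime solution exists.
\end{proof}

Together with Lemmas~\ref{lem:good} and~\ref{lem:outer}, this proves Theorem~\ref{thm:main} for $k=3$.

\subsection{Recognition Is NP-Complete for $k>3$}

We reduce from the following problem.

\begin{theorem}[{\cite[Theorem 5.2]{ggks}}]\label{thm:ggks}
For every fixed $j\ge2$, it is NP-complete to decide whether a given family has an order in which each member has at most $j$ runs.
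\end{theorem}

A set with $j$ runs has $2j$ switches, unless it contains the first or the last element. Taking three copies of the instance removes this exception.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ge4$]
Membership in NP is clear. Put $j=\lfloor k/2\rfloor$. Given $\calF$, let $\calF'$ be the union of three copies of $\calF$ on disjoint ground sets. If $\calF$ has an order with at most $j$ runs per member, then concatenating three copies of it gives a $2j$-switch order for $\calF'$.

Conversely, take a $k$-switch order for $\calF'$. Some copy contains neither its first nor its last element. Each set of this copy has exactly twice as many switches as runs, and hence at most $j$ runs. Restricting the order to this copy does not increase the number of runs. Encoding $\calF'$ as a profile completes the reduction from Theorem~\ref{thm:ggks}.
\end{proof}

This also proves both matrix conjectures of \cite[Section 3.2]{cw}. Moreover, the instance for $j=2$ is either four-crossing or not even five-crossing. Approximating the least possible $k$ within a factor below $3/2$ is therefore NP-hard.

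\section{Young's Rule}

With two crossings, Young scores are computed in \cite{cw} from constraints on two prefix sums each. A third crossing brings in a third prefix sum, which is enough to express addition.

\begin{theorem}\label{thm:young}
Deciding whether a given candidate is a Young winner is NP-hard under three-crossing elections, even if a witnessing order is given.
\end{theorem}
\begin{proof}
We reduce from positive one-in-three satisfiability \cite{gj}. There are variables $x_1,\dots,x_p$ and $q$ clauses of three variables each, and exactly one variable per clause must be true.

Put $h=(p+1)(q+1)$. Arrange $n=4h-1$ voters in consecutive blocks $0,\dots,2h-1$. The last block has one voter and the others have two. For $i\in[0:2h]$, \emph{point} $i$ is the place after the first $i$ blocks. For $i\in[0:2h-2]$, point $i+\half$ is the place between the two voters of block $i$.

A \emph{test} is a triple of points $\alpha\le\beta\le\gamma$. Its \emph{set} consists of the voters before $\alpha$ and those between $\beta$ and $\gamma$, so it has at most three switches. A set $Q$ of voters \emph{passes} the test if exactly half of $Q$ lies in this set. Writing $y(\alpha)$ for the number of voters of $Q$ before $\alpha$, this means
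\[
y(\alpha)-y(\beta)+y(\gamma)=|Q|/2 .
\]

First, include all tests with integer points and $\alpha-\beta+\gamma=h$. The test $(h,h,h)$ gives $y(h)=|Q|/2$. The tests $(i-1,i,h+1)$ for $i\in[h+1]$ and $(h-1,i-1,i)$ for $i\in[h:2h]$ then force $Q$ to contain equally many voters from every block. As the last block has one voter, a nonempty $Q$ passes all tests so far iff it contains exactly one voter per block. In that case $|Q|=2h$, $y(i)=i$ and $y(i+\half)=i+z_i$, where $z_i\in\{0,1\}$ indicates whether $Q$ contains the first voter of block $i$.

Next, represent $x_t$ by $z_{h-t}$. For the clause $\{x_r,x_s,x_t\}$ with index $e\in[0:q-1]$, put $j=h+e(p+1)$ and $l=j+r$, and add three tests:
\begin{align*}
&(h-s+\half,\; j-s+1,\; j+\half), &&\text{passed iff } z_j=1-z_{h-s};\\
&(h-t+\half,\; l+\half,\; l+t), &&\text{passed iff } z_l=z_{h-t};\\
&(h-r+\half,\; j+\half,\; l+\half), &&\text{passed iff } z_j=z_{h-r}+z_l.
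\end{align*}
All these points exist by the choice of $h$, and the blocks $j$ and $l$ are used by this clause only. Values $z_j,z_l$ passing the three tests exist iff $z_{h-r}+z_{h-s}+z_{h-t}=1$. Hence some nonempty $Q$ passes all tests iff the instance is satisfiable.

The candidates are $c$ and a rival $d_S$ for every $S$ that is the set of a test or its complement. Voter $v$ has the weak order
\[
\{d_S:v\notin S\}\succ c\succ\{d_S:v\in S\}.
\]
The pair $(c,d_S)$ alternates at most three times. So does $(d_S,d_T)$, since each of its alternations needs a separate switch of $S$. Break the ties by Lemma~\ref{lem:ties}. Now $c$ is a weak Condorcet winner among the voters of $Q$ iff $Q$ passes all tests. Its Young score is thus $n-2h$ if the instance is satisfiable, and $n$ otherwise.

To keep the rivals from winning, we use the cyclic cloning of Rothe et al.\ \cite{rsv}. Replace each rival by $n$ clones, which voter $v$ ranks consecutively in the order $v,v+1,\dots,n,1,\dots,v-1$. Two clones of the same rival cross at most twice. The profile thus stays three-crossing, and the score of $c$ is unchanged. Only voter $i$ prefers clone $i$ to its cyclic predecessor, so every clone has score at least $n-2$.

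If the instance is satisfiable, then $c$ wins, because $2h>2$. Otherwise $c$ loses, because the top choice of voter $1$ has score at most $n-1$.
\end{proof}

\section{Dodgson's Rule}

Raising a candidate in a few chosen rankings solves a covering problem. We first find a hard covering problem whose sets are compatible with two crossings. Two sets of integers \emph{interleave} $i$ times if, reading their symmetric difference in increasing order, we move from one set to the other $i$ times.

\begin{lemma}\label{lem:cover}
From a 3-CNF formula one can compute in polynomial time an integer $t$, sets $S_1,\dots,S_\mu\subseteq[2t]$ and demands $\delta_1,\dots,\delta_\mu\in[t]$, with $\delta_1=t$, such that:
\begin{enumerate}
\item[(i)] the formula is satisfiable iff some $Q\subseteq[2t]$ with $|Q|\le t$ has $|Q\cap S_i|\ge\delta_i$ for all $i$;
\item[(ii)] any two of the sets interleave at most twice, and at most once if their demands differ.
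\end{enumerate}
\end{lemma}
\begin{proof}
Divide $[2t]$ into pairs $\{2i-1,2i\}$, grouped into consecutive blocks. First comes a block of three pairs for each clause, with one pair per occurrence of a literal. Then comes a block of two pairs for each variable, with one pair per literal. Take the following sets:
\begin{itemize}
\item $S_1=[2t]$, with demand $t$, and every pair, with demand $1$;
\item the three odd elements of each clause block, with demand $1$;
\item the two even elements of each variable block, with demand $1$;
\item for each occurrence, with pair $i$, whose literal has pair $j$: the interval $[2i:2j-1]$, with demand $j-i$.
\end{itemize}
A feasible $Q$ contains exactly one element of each pair. Call a pair \emph{on} if this element is odd. The last three kinds of demands say that each clause has an occurrence that is on, that no variable has both literals on, and that if an occurrence is on then so is its literal. This gives (i).

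An interval $I$ interleaves with any set $S$ at most twice. It does so twice only if $S$ has elements on both sides of $I$ and does not contain $I$. Among our sets, this forces $S$ to be a clause or variable set and $I$ to be a pair in the same block, so both demands are $1$. Two sets that are not intervals lie in different blocks and interleave once. This gives (ii).
\end{proof}

\begin{theorem}\label{thm:dodgson}
Deciding whether a given candidate is a Dodgson winner is NP-hard under two-crossing elections, even if a witnessing order is given.
\end{theorem}
\begin{proof}
Take an instance from Lemma~\ref{lem:cover}, and put
\[
D=3\mu,\qquad K=2tD+2,\qquad B=(t+1)K,\qquad h=3B+1,\qquad n=2h+1 .
\]
There are $n$ voters. The candidates are $c$, $c^*$, rivals $d_1,\dots,d_\mu$, and \emph{blockers}, which make some swaps expensive, as in \cite{btt}. The symbol $\langle L\rangle$ in a voter's ranking stands for $L$ new blockers. Every other voter places these in a common bottom tier, below the part of the ranking that we display. Voter $v$ has the weak order
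\begin{align*}
&\{d_i:v\notin S_i\}\succ\langle B\rangle\succ\{d_i:v\in S_i\}\succ\langle K\rangle\succ c\succ\langle B\rangle\succ c^* &&\text{if } v\le2t,\\
&\{d_1,\dots,d_\mu\}\succ\langle K+D\rangle\succ c^*\succ\langle B\rangle\succ c &&\text{if } 2t<v\le3t,\\
&\{d_i:v\le h+\delta_i\}\succ\langle B\rangle\succ\{c,c^*\}\succ\{d_i:v>h+\delta_i\} &&\text{if } v>3t.
\end{align*}
In the last line, $c^*$ is directly above $c$ if $v\le h+2t$, and directly below $c$ otherwise.

Every pair alternates at most twice. This is immediate for pairs involving $c$, $c^*$ or a blocker. For two rivals, the alternations among the first $2t$ voters are the interleavings of their sets. Later voters separate the two only if their demands differ, and then always in the same direction, so Lemma~\ref{lem:cover}(ii) gives the bound. Break the ties by Lemma~\ref{lem:ties}.

Now replace each rival by three consecutive clones, giving $D$ clones in total. The first, middle and last third of the voters order them as $123$, $231$ and $312$, respectively. The profile remains two-crossing. Each clone is preferred to one of its fellow clones by only $n/3$ voters, and each blocker is preferred to $c$ by at most one voter. All clones and blockers therefore have score greater than $n/6>B$.

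Both $c$ and $c^*$ beat all blockers, and both need exactly $\delta_i$ more votes against each clone of $d_i$. Also, $c$ beats $c^*$ by $h+1$ votes to $h$. Note that reversing two candidates with $L$ others between them in a ranking takes more than $L$ swaps in that ranking.

Raising $c^*$ to the top for voters $2t+1,\dots,3t$, and above $c$ for voter $n$, makes it a strong Condorcet winner. On the other hand, $c^*$ must overtake a clone of $d_1$ in $t$ rankings, each at a cost of more than $K+D$. Hence
\[
t(K+D)<\operatorname{score}(c^*)\le t(K+2D)+1<B .
\]

Suppose the formula is satisfiable, and take $Q$ from Lemma~\ref{lem:cover}(i). For each voter $v\in Q$, raise $c$ past $\langle K\rangle$ and the clones of $\{d_i:v\in S_i\}$. This gives $\operatorname{score}(c)\le t(K+D)$, so $c$ is the winner.

Conversely, if $c$ is a winner, then $\operatorname{score}(c)<B$. With fewer than $B$ swaps, $c$ can overtake a clone of $d_i$ only for voters in $S_i$. Each voter for whom it overtakes some clone costs more than $K$, so there are at most $t$ such voters. They meet all demands, and the formula is satisfiable.
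\end{proof}

\section{Conclusions and Future Work}

We determined the complexity of recognizing $k$-crossing elections for every $k$: it is polynomial up to $k=3$ and NP-complete from $k=4$ on. We also located the number of crossings at which Young's and Dodgson's rules become NP-hard.

The polynomial bounding our recognition algorithm has high degree, and a practical algorithm would be welcome. We do not know whether the least possible $k$ can be approximated within a constant factor. For winner determination, we leave open the strong variant of Young's rule under three-crossing elections, and whether Theorems~\ref{thm:young} and~\ref{thm:dodgson} can be strengthened to $\Theta_2^p$-completeness.

\end{document}
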